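\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Quot}{Quot}

\newcommand{\kk}{{\mathbf k}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\JJ}{\mathcal{J}}

\title{Equations of certain graphs from an involution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

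\begin{abstract}
Let $I\subset \kk[x_1,x_2,x_3]$ be the ideal of maximal minors of a general $4\times 3$ matrix whose columns have degrees $1,2,q$, with $q>2$. In characteristic zero, Kim and Mukundan found the number and the bidegrees of the minimal equations of the Rees algebra $R[It]$. We give a short proof of their theorem. The first two columns define a line and a conic, and we obtain the equations by exchanging their two points of intersection. The argument needs no duality theorem and no test example. It works over every field and gives formulas for the equations.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to derive, by elementary means, the equations of the graphs of a family of rational maps from $\PP^2$ to $\PP^3$. Let $\kk$ be a field and $R=\kk[x_1,x_2,x_3]$. A $4\times3$ matrix $M$ over $R$ has \textit{type} $(1,2,q)$ if its three columns consist of forms of degrees $1$, $2$ and $q$. Its signed maximal minors $f_0,\dots,f_3$ generate the ideal $I=I_3(M)$ and define a rational map $\phi:\PP^2\dashrightarrow\PP^3$.

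\begin{question}\label{qIntro}
Let $M$ be general of type $(1,2,q)$, with $q>2$.
\begin{enumerate}[(a)]
\item Which polynomials minimally generate the ideal of the graph of $\phi$?
\item Which polynomial defines the image of $\phi$?
\end{enumerate}
\end{question}

In algebraic terms, this is a question about the \textit{Rees algebra} $R[It]$. Put $S=\kk[T_0,\dots,T_3]$ and $B=R\otimes_\kk S$, with $\deg x_j=(1,0)$ and $\deg T_j=(0,1)$. The ideal of the graph is the \textit{defining ideal} of $R[It]$, that is, the kernel $\JJ$ of the map of $R$-algebras
\[
\pi:B\to R[It],\qquad T_j\mapsto f_jt.
\]
The ideal of the image is $\JJ\cap S$. The evident elements of $\JJ$ are the entries of $[\,l_1\ l_2\ l_3\,]=[\,T_0\ \cdots\ T_3\,]\,M$.

Defining ideals of this kind have a large literature; see \cite{MU96} for linear matrices, \cite{KPU11,BM16} for matrices with one nonlinear column, and \cite{Bus09,KPU17,Mad15} for ideals in two variables with further nonlinear columns. Kim and Mukundan \cite{KM} determined the number and the bidegrees of the polynomials in Question~\ref{qIntro}. Their proof, the only one we know, has three parts. Jouanolou's duality \cite{Jou97} converts the problem into one about the $S$-duals of the graded pieces of $\Sym_R(I)$. Buchsbaum--Eisenbud multipliers then give complexes that compute these duals, provided that certain ideals of minors have large enough height. Finally, a long calculation checks these heights, in each degree and for each $q$, on a specially chosen matrix.

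We use none of these three steps. We work instead with the domains
\[
C=B/(l_1,l_2)\qquad\text{and}\qquad \Gamma=C[x_1^{-1}]\cap C[x_2^{-1}]\cap C[x_3^{-1}].
\]
It is easy to see that $\JJ C=l_3\Gamma\cap C$, and that $\Gamma$ is almost equal to $C$ in nonnegative $x$-degrees. The problem is therefore to find the elements of $\Gamma$ of negative $x$-degree. Now $l_1$ and $l_2$ define a line and a conic through the point $x=(x_1,x_2,x_3)$. They meet in a second point $y$, and exchanging the two points reverses the sign of the $x$-degree. In the following statements $M$ is general of type $(1,2,q)$ with $q>2$; explicit sufficient conditions are given in Section~\ref{secGeneral}.

\begin{thmA}[Theorem \ref{thmInv}]
The $S$-algebra $\Gamma$ has an involution $\sigma$ such that the elements $y_j=\sigma(x_j)$ have bidegree $(-1,3)$. For $i\ge1$, the monomials of degree $i$ in $y_1,y_2,y_3$ generate the part of $\Gamma$ of $x$-degree $-i$ as an $S$-module.
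\end{thmA}

The equation of the image is then a norm.

\begin{thmB}[Theorem \ref{thmNorm}]
The ideal $\JJ\cap S$ is generated by $l_3\,\sigma(l_3)$, a form of degree $3q+2$.
\end{thmB}

These two facts give the main result at once. Its last two columns, in characteristic zero, are the main theorem of Kim and Mukundan \cite[Theorem C]{KM}.\footnote{We use the range $1\le i\le q-1$ of the statement in \cite[Section 6]{KM}, which is the one that agrees with the total count.}

\begin{thmC}[Theorem \ref{thmMain}]
Over any field, $\JJ$ is minimally generated by $\binom{q+2}{3}+4$ elements, namely $l_1,l_2,l_3$ and bihomogeneous lifts from $C$ to $B$ of the remaining elements of the following table, in which $1\le i\le q-1$.
\[
\def\arraystretch{1.3}
\begin{array}{c|c|c}
\text{generators} & \text{bidegree} & \text{number}\\ \hline
l_1 & (1,1) & 1\\
l_2 & (2,1) & 1\\
l_3 & (q,1) & 1\\
l_3\,\sigma(l_3) & (0,3q+2) & 1\\
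l_3\,y^\alpha,\ \ |\alpha|=i & (q-i,3i+1) & \binom{i+2}{2}\\
l_3\,\theta & (q,3) & 1
\end{array}
\]
Here $\theta$ is any element of $\Gamma\setminus S$ of bidegree $(0,2)$.
\end{thmC}

Both halves of the method have precedents. Kustin, Polini and Ulrich \cite{KPU11} computed a defining ideal as a divisor on a ring built from all the columns but the last. Closest to our Proposition~\ref{propContr} is a result of Madsen \cite[Proposition 3.1]{Mad15}, who writes the defining ideal, in two variables, as the contraction of a principal ideal from a ring with elements of negative $x$-degree. His ring is a polynomial ring, because reflexive modules in two variables are free; Theorem~A is our substitute for this. Intersections of localizations such as $\Gamma$ are familiar from the study of Cox rings \cite{HLU}. In that subject, Ottem \cite[Section 3.3]{Ott15} describes how the covering involution of a hypersurface of bidegree $(2,e)$ in $\PP^1\times\PP^n$ reflects its divisor classes, and Theorem~A is the same phenomenon for the threefold $V(l_1,l_2)$. We construct $y$ from the classical factorization of the $u$-resultant \cite[Chapter 3]{CLO}, and Theorem~B has the shape of Poisson's formula for a resultant. None of these results is assumed below.

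Section~\ref{secPrel} fixes the notation and the open conditions on $M$. Section~\ref{secGamma} relates $\JJ$ to $\Gamma$. Theorems A, B and C are proved in Sections~\ref{secInv}, \ref{secNorm} and~\ref{secMain}.

\section{Preliminaries}\label{secPrel}

We keep the notation of the introduction, with $\kk$ an arbitrary field and $q>2$, and we set $\m=(x_1,x_2,x_3)R$. For a bigraded module $N$, we write $N_i$ for its part of $x$-degree $i$, which is an $S$-module. Only textbook commutative algebra \cite{BH,Eis} is needed.

\subsection{The line and the conic}
We use the usual dot and cross products of triples. Over any field, if $v\neq0$, then the linear map $u\mapsto v\times u$ has as kernel the line spanned by $v$, and as image the plane $\{w\mid v\cdot w=0\}$. Also,
\begin{equation}\label{eqCross}
v\times(w\times u)=(v\cdot u)\,w-(v\cdot w)\,u.
\end{equation}
Regard $l_1$ and $l_2$ as forms in $x$ with coefficients in $S$. Thus $l_1(x)=a\cdot x$, where $a$ is a triple of linear forms of $S$. For new variables $u=(u_1,u_2,u_3)$, put
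\[
P(u)=l_2(a\times u).
\]
This is a quadratic form in $u$ whose coefficients are cubic forms of $S$. Let $\bb\subset S$ be the ideal of these coefficients.

\subsection{The general conditions}\label{secGeneral}
The matrices of type $(1,2,q)$ form an affine space $Y$. As in \cite{KM}, a statement holds for \textit{general} $M$ if it holds on a dense open subset of $Y$. Let $M'$ consist of the first two columns of $M$. We impose the following conditions.
\begin{itemize}
\item[(H1)] $\hgt I_2(M')=3$.
\item[(H2)] $\hgt I_3(M)\ge2$.
\item[(H3)] The closed set $V(l_1,l_2,\bb)\subset\PP^2\times\PP^3$ has dimension at most one.
\end{itemize}

\begin{prop}\label{propGeneral}
Conditions {\rm(H1)--(H3)} define a dense open subset of $Y$.
\end{prop}

\begin{proof}
Each condition says that a certain closed set $Z\subset W\times Y$ has fiber of dimension at most $\dim W-c$ over $M$. Here $(W,c)$ is $(\PP^2,3)$, $(\PP^2,2)$ and $(\PP^2\times\PP^3,4)$, respectively, and negative dimension means empty. As $W$ is projective, each condition is open by semicontinuity of fiber dimension \cite[Theorem 14.8]{Eis}. Since $Y$ is irreducible, it remains to see that each is nonempty, and for this we may take $\kk$ algebraically closed. It suffices to show that every fiber of $Z\to W$ has codimension at least $c$ in $Y$, because then $\dim Z\le\dim Y+\dim W-c$.

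Fix $0\neq p\in\kk^3$. The map $M\mapsto M(p)$ is a linear surjection onto the scalar $4\times3$ matrices. The $4\times2$ and the $4\times3$ matrices of nonmaximal rank have codimensions $3$ and $2$. This settles (H1) and (H2).

Fix also $0\ne\tau\in\kk^4$. Putting $T=\tau$ in $(l_1,l_2)$ is a linear surjection from $Y$ onto the $9$-dimensional space of pairs $(\ell,Q)$ of a linear and a quadratic form in $x$. If $\ell\neq0$, the vectors $a(\tau)\times u$ fill the plane $\ell=0$, so $\bb$ vanishes at $\tau$ only if $\ell$ divides $Q$. Hence, if $(p,\tau)\in V(l_1,l_2,\bb)$, the pair is either $(0,Q)$ with $Q(p)=0$, or $(\ell,\ell\ell')$ with $\ell(p)=0$ and $\ell'$ linear. Each of these families has dimension at most $5=9-4$. This settles (H3).
\end{proof}

\textit{From now on we assume} (H1)--(H3).

\section{The defining ideal as a contraction}\label{secGamma}

\begin{lemma}\label{lemGamma}
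The ring $C=B/(l_1,l_2)$ is a domain, and each $C[x_j^{-1}]$ is regular of dimension five. The bigraded domain $\Gamma=\bigcap_jC[x_j^{-1}]$ vanishes in negative $T$-degrees, and
\[
\Gamma_i=C_i\ \text{ for } i\ge1,\qquad \Gamma_0=S\oplus S\theta\ \text{ for some $\theta\neq0$ of bidegree }(0,2).
\]
\end{lemma}

\begin{proof}
By (H1), for each prime $\p\neq\m$ of $R$ some $2\times2$ minor of $M'$ is a unit in $R_\p$. So $C\otimes_RR_\p$ is a polynomial ring in two variables over $R_\p$, and each $C[x_j^{-1}]$ is regular of dimension five. As $C/\m C=S$ has dimension four, we get $\dim C=5$. Thus $l_1,l_2$ is a regular sequence, and the Koszul complex
\[
0\to B(-3,-2)\to B(-1,-1)\oplus B(-2,-1)\to B\to C\to0
\]
is exact. The only nonzero local cohomology module of $B$ with support in $\m$ is
$E=H^3_\m(B)=(x_1x_2x_3)^{-1}S[x_1^{-1},x_2^{-1},x_3^{-1}]$. Therefore $H^0_\m(C)=0$ and
\[
H^1_\m(C)\cong\ker\big(E(-3,-2)\to E(-1,-1)\oplus E(-2,-1)\big).
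\]
Since $E_i=0$ for $i>-3$ and $E_{-3}\cong S$, this kernel is zero in positive $x$-degrees and is $S(-2)$ in $x$-degree zero.

By the first two sentences of the proof, the $R$-torsion of $C$ lies in $H^0_\m(C)=0$. So $C$ embeds in the polynomial ring $C\otimes_R\Quot(R)$ and is a domain. The \v Cech complex now gives $\Gamma/C\cong H^1_\m(C)$. As $C_0=S$, the formulas follow. Finally, inverting $x_j$ creates no negative $T$-degrees.
\end{proof}

Write $J=\JJ/(l_1,l_2)\subset C$.

\begin{prop}\label{propContr}
The element $l_3$ is a nonzero prime element of $\Gamma$, and $J=l_3\Gamma\cap C$.
\end{prop}

\begin{proof}
By (H2), $M$ has rank three, so $l_1,l_2,l_3$ are linearly independent over $R$ and $l_3\ne0$ in $C$. By (H2) and the Hilbert--Burch theorem \cite[Theorem 20.15]{Eis}, $M$ presents $I$, so $\Sym_R(I)=C/(l_3)$. For $\p\neq\m$, the ideal $I_\p$ has two generators by (H1). By (H2) it is then the unit ideal or is generated by a regular sequence, and in both cases its symmetric and Rees algebras agree \cite[Section 5.5]{SH}.

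Consequently the map $C[(x_1x_2x_3)^{-1}]\to\Quot(R)[t]$ induced by $\pi$, when restricted to $C[x_j^{-1}]$, has kernel $l_3C[x_j^{-1}]$. Its kernel on $\Gamma$ is thus $\bigcap_jl_3C[x_j^{-1}]=l_3\Gamma$. This ideal is prime because the target is a domain, and it meets $C$ in $J$.
\end{proof}

\section{The second point of intersection}\label{secInv}

\begin{theorem}\label{thmInv}
There is an $S$-algebra automorphism $\sigma$ of $\Gamma$ with $\sigma^2=\mathrm{id}$ such that the elements $y_j=\sigma(x_j)$ have bidegree $(-1,3)$. It satisfies $\sigma(\Gamma_i)=\Gamma_{-i}$ for all $i$. In particular,
\[
\Gamma_{-i}=\sum_{|\alpha|=i}S\,y^\alpha\qquad\text{for } i\ge1.
\]
\end{theorem}

\begin{proof}
We first construct $y$. Over the infinite field $K=\Quot(C)$, the vectors $a$ and $x$ are nonzero, and $a\cdot x=l_2(x)=0$. If $u\in K^3$ satisfies $x\cdot u=0$, then $x\times(a\times u)=0$ by \eqref{eqCross}. So $a\times u$ is a multiple of $x$, and $P(u)=0$. Hence
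\begin{equation}\label{eqFactor}
P(u)=(x\cdot u)(y\cdot u)
\end{equation}
for a unique $y\in K^3$. Long division by $x\cdot u$ in the variable $u_j$ requires inverting only $x_j$. So the entries of $y$ lie in every $C[x_j^{-1}]$, that is, in $\Gamma$. Comparing coefficients in \eqref{eqFactor} shows that $\bb\subset(y_1,y_2,y_3)\Gamma$ and that $x_jy_j$ is a cubic form of $S$. Thus $y_j$ has bidegree $(-1,3)$.

Next, $y$ lies on the line and on the conic. Indeed, $P(u+a)=P(u)$ and $x\cdot a=0$, so \eqref{eqFactor} gives $l_1(y)=a\cdot y=0$. We may therefore write $y=a\times v$ with $v\in K^3$. Then $y\cdot v=0$, and $l_2(y)=P(v)=0$ by \eqref{eqFactor}. So $x\mapsto y$ defines an $S$-algebra map $\sigma:C\to\Gamma$.

We now extend $\sigma$ to $\Gamma$. Let $D$ be any of the three rings $C[x_m^{-1}]$. In $\Spec D$, the locus $T=0$ has dimension three, and the rest of $V(\bb)$ has dimension at most $1+2$ by (H3). As $D$ is an affine domain of dimension five, no prime of $D$ of height at most one contains $\bb$. Hence no such prime contains all the $y_j$. In particular some $y_r$ is nonzero, so $\sigma$ extends to a map $C[x_r^{-1}]\to K$, which we restrict to $\Gamma$. Given $h\in\Gamma$, choose $n$ with $x_j^nh\in C$ for all $j$. Then
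\[
y_j^n\,\sigma(h)\in\sigma(C)\subset D\qquad\text{for all } j,
\]
so $\sigma(h)$ lies in the localization of $D$ at every prime of height one. Since $D$ is normal, $\sigma(h)\in D$. This proves $\sigma(\Gamma)\subset\Gamma$.

Finally, applying $\sigma$ to the coefficients in \eqref{eqFactor} gives $P(u)=(y\cdot u)(\sigma(y)\cdot u)$, whence $\sigma(y)=x$. Thus $\sigma^2$ is the identity on $C$, and so on $\Gamma$. As $\sigma$ fixes $S$ and sends each $x_j$ to an element of $x$-degree $-1$, it exchanges $\Gamma_i$ and $\Gamma_{-i}$. The last assertion follows from $\Gamma_i=C_i$ (Lemma~\ref{lemGamma}).
\end{proof}

\section{The implicit equation}\label{secNorm}

\begin{theorem}\label{thmNorm}
The ideal $J_0=\JJ\cap S$ is generated by $l_3\,\sigma(l_3)$, a nonzero form of degree $3q+2$.
\end{theorem}

\begin{proof}
By Proposition~\ref{propContr} and Theorem~\ref{thmInv}, $\sigma(l_3)$ is a prime element of $\Gamma$ of bidegree $(-q,3q+1)$. It divides neither $l_3$ nor $y_1$, which are nonzero and have smaller $T$-degree. So the element $l_3y_1^q$ of $\Gamma_0=S\oplus S\theta$ differs from its image $\sigma(l_3)x_1^q$. It follows that $\sigma(\theta)\neq\theta$, and hence that the elements of $\Gamma_0$ fixed by $\sigma$ are exactly those of $S$. In particular $l_3\sigma(l_3)\in l_3\Gamma\cap S=J_0$.

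Conversely, let $s=l_3h\in J_0$, with $h\in\Gamma$. Then $l_3h=\sigma(s)=\sigma(l_3)\sigma(h)$, so the prime $\sigma(l_3)$ divides $h$. Thus $s=l_3\sigma(l_3)g$, where $g$ lies in $\Gamma_0$ and is fixed by $\sigma$. Hence $g\in S$.
\end{proof}

\section{The main result and an application}\label{secMain}

\begin{theorem}\label{thmMain}
Let $\kk$ be any field and $q>2$. Let $M$ be a matrix of type $(1,2,q)$ satisfying {\rm(H1)--(H3)}, as a general one does. Then $\JJ$ is minimally generated by $l_1,l_2,l_3$, of bidegrees $(1,1),(2,1),(q,1)$, together with bihomogeneous lifts of the following elements of $C$:
\begin{enumerate}[\rm(1)]
\item $l_3\,\sigma(l_3)$, of bidegree $(0,3q+2)$;
\item for each $1\le i\le q-1$, the $\binom{i+2}{2}$ elements $l_3\,y^\alpha$ with $|\alpha|=i$, of bidegree $(q-i,3i+1)$;
\item $l_3\,\theta$, of bidegree $(q,3)$.
\end{enumerate}
These are $\binom{q+2}{3}+4$ elements in all.
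\end{theorem}

\begin{proof}
The conditions are general by Proposition~\ref{propGeneral}. For $n\ge1$ we have $C_n=\Gamma_n$, so Proposition~\ref{propContr} gives $J_n=l_3\Gamma_{n-q}$. By Lemma~\ref{lemGamma} and Theorem~\ref{thmInv}, this says that
\[
J_n=l_3C_{n-q}\ \ (n>q),\qquad J_q=S\,l_3\oplus S\,l_3\theta,\qquad J_{q-i}=\sum_{|\alpha|=i}S\,l_3y^\alpha\ \ (1\le i\le q-1).
\]
Theorem~\ref{thmNorm} gives $J_0$. So the elements in (1)--(3) lie in $C$, and our list generates $\JJ$.

A redundant generator would be a combination of other generators whose bidegrees are componentwise at most its own. None of $l_1,l_2,l_3$ is redundant, since they are linearly independent over $R$ and all the others have larger $T$-degree. For the others we pass to $C$. Among the bidegrees of $l_3$ and of the nonzero elements (1)--(3), the only strict inequality is $(q,1)<(q,3)$. So a redundancy would give either $l_3\theta\in S\,l_3$, or a $\kk$-linear relation among the $l_3y^\alpha$. The first is impossible because $\theta\notin S$. The second, after cancelling $l_3$ and applying $\sigma$, would be a $\kk$-linear relation among distinct monomials of $R\subset C$. This proves minimality.

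Counting $l_3$ as the term $i=0$, the number of generators is $4+\sum_{i=0}^{q-1}\binom{i+2}{2}=4+\binom{q+2}{3}$.
\end{proof}

The proof of Theorem C is now complete. As an application, the generators of $x$-degree one give an inverse of $\phi$; compare the birationality criterion \cite[Theorem B]{KM}.

\begin{cor}
Write $l_3y_1^{q-1}=b\cdot x$ in $C$, where $b$ is a triple of forms of degree $3q-2$ in $S$. Then $\phi$ is birational onto its image, with inverse given by $a\times b$.
\end{cor}

\begin{proof}
In $C$ we have $a\cdot x=0\ne b\cdot x$, so $a\times b\neq0$. Its entries have degree $3q-1$, so $\pi(a\times b)\ne0$ by Theorem~\ref{thmNorm}. Since $\pi(a)\cdot x=\pi(b)\cdot x=0$, the vector $\pi(a\times b)$ is proportional to $x$ by \eqref{eqCross}.
\end{proof}

\begin{remark}
The generators in (2) and (3) are easily written as polynomials.
\begin{enumerate}[(a)]
\item By \eqref{eqFactor}, the cubic $p_{mn}=\partial^2P/\partial u_m\partial u_n\in S$ equals $x_my_n+x_ny_m$. Hence
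\[
2\,x_mx_ny_j=x_mp_{nj}+x_np_{mj}-x_jp_{mn}.
\]
If $\operatorname{char}\kk\ne2$, this rule multiplies any form of $x$-degree at least two by $y_j$. Starting from $l_3$, it produces all the generators in (2).

\item Write $l_2=c\cdot x$ and $l_3=e\cdot x$ with bihomogeneous $c,e\in B^3$. By \eqref{eqCross}, $x\times(a\times c)=l_2a-l_1c$. So over $C$ we have $a\times c=\theta'x$, with $\theta'\in\Gamma$ of bidegree $(0,2)$. If $\theta'$ were in $S$, this equality would have $x$-degree one and would hold modulo $l_1$ alone. That would give $l_2a\equiv0$ modulo $l_1$, which is false since $l_1,l_2$ is a regular sequence. We may therefore take $\theta=\theta'$, and then $l_3\theta=\det[\,a\ c\ e\,]$ is the usual Sylvester form.
\end{enumerate}
\end{remark}

Kim and Mukundan ask for a description of the matrices excluded by their general condition \cite[Section 6]{KM}. Our conditions are explicit, but we have shown only that they are sufficient.

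\begin{question}
Suppose that $M$ satisfies (H1) and (H2), and that the minimal generators of $\JJ$ have the numbers and bidegrees in Theorem C. Must (H3) hold?
\end{question}

\end{document}
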